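\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[NONSYMMETRIC OU GENERATORS]
{THE MEYER EQUIVALENCE OF NORMS FOR NONSYMMETRIC ORNSTEIN-UHLENBECK GENERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Ornstein-Uhlenbeck operators $L$ on a Hilbert space whose domain in $L^p(\mu)$, $1<p<\infty$, is the Gauss-Sobolev space known from the symmetric case. This happens if and only if the transition semigroup is analytic and the Liapunov equation satisfies a Hilbert-Schmidt estimate. The Kato square root property, required by earlier $L^p$ results, is not necessary. The equivalence of norms holds whenever the numerical range of $-L$ lies in a sector of half-angle less than $\pi/4$, and it can fail at $\pi/4$. For two classes of semigroups which need not be analytic we prove the second order Meyer inequality for all $1<p<\infty$. In particular, we identify the domain in $L^p(\mu)$ of every degenerate Ornstein-Uhlenbeck operator on $\R^d$ with a nondegenerate invariant measure. Weak type $(1,1)$ estimates follow in all these cases.
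\end{abstract}
\maketitle
\tableofcontents

\section{INTRODUCTION}
Let $H$ be a real separable Hilbert space and let $Z$ be the Ornstein-Uhlenbeck process defined by
\begin{equation}\label{sde}
dZ=AZ\,dt+Q^{1/2}dW,\qquad Z(0)=x\in H.
\end{equation}
Here $A$ generates a $C_0$-semigroup $(S(t))$, the operator $Q=Q^*\ge0$ is bounded, and $W$ is a cylindrical Wiener process. Under Hypothesis \ref{H} below, $Z$ has a nondegenerate invariant measure $\mu=N(0,Q_\infty)$, and its transition semigroup $(R_t)$ acts by contractions in each $L^p(H,\mu)$. On cylindrical polynomials the generator is
\[
L\phi(x)=\tfrac12\tr\big(QD^2\phi(x)\big)+\ip{x}{A^*D\phi(x)}.
\]
Let $\cW_Q^{2,p}$ and $\cW_A^{1,p}$ be the Sobolev spaces built on the derivatives
\[
D_Q\phi=Q^{1/2}D\phi,\quad D_Q^2\phi=Q^{1/2}D^2\phi\,Q^{1/2},\qquad\text{and}\qquad
D_A\phi=Q_\infty^{1/2}A^*D\phi,
\]
respectively. Extending the work of Meyer \cite{meyer} and Shigekawa \cite{shi}, Chojnowska-Michalik and Goldys \cite[Theorem 3.1]{CG} proved that for a symmetric semigroup $(R_t)$
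\begin{equation}\label{main}
\dom_p(L)=\cW_Q^{2,p}\cap\cW_A^{1,p},\qquad 1<p<\infty .
\end{equation}
Our purpose is to decide exactly when \eqref{main} survives without symmetry, and to see what remains of it otherwise.

We measure the lack of symmetry by the least $\kappa\in[0,\infty]$ such that
\[
\big|\ip{Q_\infty A^*h}{k}-\ip{Q_\infty A^*k}{h}\big|\le\kappa\,|Q^{1/2}h|\,|Q^{1/2}k|,
\qquad h,k\in\dom(A^*),
\]
with $\kappa=\infty$ if no finite constant will do. The semigroup is symmetric if and only if $\kappa=0$, and it is analytic in $L^2(H,\mu)$ if and only if $\kappa<\infty$, see \cite{GvN}. In the latter case $\arctan\kappa$ is the half-angle of the numerical range of $-L$.

Identity \eqref{main} was proved in \cite{MPRS} for $H=\R^d$ and invertible $Q$. The most general result so far is due to Maas and van Neerven \cite{MN09}, see also \cite{MN11}. They proved \eqref{main} for $\kappa<\infty$ under the Kato square root property, which they showed to be equivalent to the first order Meyer inequalities. For $p=2$ the domain was described in \cite{ACF} under a condition limiting the nonsymmetry of $L$. Less is known without analyticity. The inclusion
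\begin{equation}\label{incl}
\dom_p(L)\subset\cW_Q^{2,p}
\end{equation}
was obtained in \cite{MN08} for $1<p\le2$, under assumptions on the restriction of $(S(t))$ to $Q^{1/2}(H)$. For degenerate operators on $\R^d$ it was proved by Farkas and Lunardi \cite{FL} for $p=2$. The $L^p$ estimates of \cite{BCLP} concern the Lebesgue measure, and for $\mu$ the case of general $p$ has, to our knowledge, remained open.

The idea behind our proofs is that first order estimates can be bypassed. We test $D_Q^2\phi$ against a function, expand that function once by a Littlewood-Paley or martingale formula, and compare the result with a square function of the \emph{third} derivatives of $L\phi$. What is left is a deterministic inequality for Hilbert-Schmidt operators.

Section 2 contains the notation and the known results that we use.

In Section 3 we prove that, for any $p\in(1,\infty)$, the norms on the two sides of \eqref{main} are equivalent if and only if $\kappa<\infty$ and
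\begin{equation}\label{Ly}
\big\|Q^{1/2}XQ^{1/2}\big\|_{HS}\le c\,\big\|Q_\infty^{1/2}(X-A^*X-XA)Q_\infty^{1/2}\big\|_{HS}
\end{equation}
for symmetric operators $X$ of finite rank with range in $\bigcap_n\dom((A^*)^n)$. Thus, for an analytic semigroup, it is enough to test the Meyer inequality on quadratic forms. Condition \eqref{Ly} is automatic if $\kappa<1$.

In Section 4 we prove \eqref{incl} for all $p\in(1,\infty)$, without analyticity, in two cases: when $(S(t))$ is quasi-contractive in $Q^{1/2}(H)$, and when \eqref{sde} splits into blocks whose minimal polynomials have bounded degree. The second case includes every equation in $\R^d$. There we obtain the domain of $L$, with a constant depending only on $p$ and $d$. For nonanalytic semigroups in infinite dimension these conditions are only sufficient, and we do not have a criterion for \eqref{incl} alone.

In Section 5 the estimates are extended to $p=1$ in the weak sense, by the obstacle method of \cite{OSS,CCLZ,BHV}.

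In Section 6 we construct an operator with $\kappa=1$ for which \eqref{incl} fails for every $p$. So analyticity does not imply \eqref{main}, and the bound $\kappa<1$ is optimal. We also give operators with arbitrarily small $\kappa$ which satisfy \eqref{main} but not the Kato property.

Throughout the paper we put
\[
Q_t=\int_0^tS(s)QS^*(s)\,ds,\qquad 0<t\le\infty,
\]
and we work under the same assumption as \cite{CG}.
\begin{hypothesis}\label{H}
The integral $\int_0^\infty\tr(S(s)QS^*(s))\,ds$ is finite and $\ker Q_\infty=\{0\}$.
\end{hypothesis}

\section{PROPERTIES OF OU SEMIGROUPS}
We write $|\cdot|$ for the norm of any Hilbert space, in particular of $H^{\otimes n}$. The space $H^{\otimes2}$ is identified with the Hilbert-Schmidt operators, so that $(C_1\otimes C_2)X=C_1XC_2^*$. Operators on scalar functions act componentwise on Hilbert-valued functions, and each differentiation adds a tensor factor on the right. We write $\|F\|_p$ for the norm of $|F|$ in $L^p(H,\mu)$ and $\bar F=\int F\,d\mu$. Always $1<p<\infty$ and $q=p/(p-1)$. Constants $C$ do not depend on the functions involved, on time, or on the parameter $\lambda$ below.

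\subsection{Arbitrary Semigroups}
Let $\cD=\bigcap_n\dom((A^*)^n)$, and let $\cD^{(n)}$ be the space of symmetric elements of the $n$-th algebraic tensor power of $\cD$. Let $\cP$ be the algebra generated by the constants and the functions $\ip{\cdot}{h}$, $h\in\cD$. It is dense in $L^p(H,\mu)$ and invariant for $R_t$ and $L$, hence a core for $L$. The spaces $\cW_Q^{1,p}$, $\cW_Q^{2,p}$ and $\cW_A^{1,p}$ are the completions of $\cP$ in the norms
\[
\|\phi\|_p+\|D_Q\phi\|_p,\qquad \|\phi\|_p+\|D_Q\phi\|_p+\|D_Q^2\phi\|_p,\qquad \|\phi\|_p+\|D_A\phi\|_p .
\]
For a symmetric semigroup $2|Q_\infty^{1/2}A^*h|^2=\ip{-AQh}{h}$, so $\cW_A^{1,p}$ is the space $\cW_{AQ}^{1,p}$ of \cite{CG}.

Put $\Psi(t)=Q^{1/2}S^*(t)$ and $\Sigma_t=Q_t^{1/2}$, so that $|\Sigma_th|^2=\int_0^t|\Psi(s)h|^2ds$. Consequently, for $X\in\cD^{(n+1)}$,
\begin{equation}\label{simplex}
\int\limits_{0<s_1<\dots<s_n<t}\big|(\Psi(s_1)\otimes\dots\otimes\Psi(s_n)\otimes\Psi(t))X\big|^2ds
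=\frac1{n!}\big|(\Sigma_t^{\otimes n}\otimes\Psi(t))X\big|^2.
\end{equation}
We use freely that an inequality $|C_1h|\le|C_2h|$ persists after tensoring with a third operator. For $\phi\in\cP$ we have
\begin{equation}\label{comm}
DR_t\phi=S^*(t)R_tD\phi,\qquad DL\phi=(L+A^*)D\phi .
\end{equation}
The operators $S_0(t)=\Sigma_\infty^{-1}S(t)\Sigma_\infty$ form a $C_0$-semigroup of contractions with generator $A_0$, and $S_0^*(t)\Sigma_\infty=\Sigma_\infty S^*(t)$, see \cite[Lemma 2.1]{CG}. Since $\Sigma_\infty S^*(t)\to0$ strongly, $R_t\phi\to\bar\phi$ in $L^p(H,\mu)$ as $t\to\infty$. We set $R_\infty\phi=\bar\phi$.

We shall consider three pairs $(\cA,n)$, namely
\begin{equation}\label{pairs}
(Q^{1/2},1),\qquad(\Sigma_\infty A^*,1),\qquad(Q^{1/2}\otimes Q^{1/2},2).
\end{equation}
The corresponding operators $\cA D^n$ are $D_Q$, $D_A$ and $D_Q^2$.

\begin{lemma}\label{basic}
(a) For $g\in\cP$ and $0<t\le\infty$,
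\begin{equation}\label{chaos}
\big|\Sigma_t^{\otimes n}R_tD^ng\big|\le C_{n,p}\big(R_t|g|^p\big)^{1/p}.
\end{equation}
(b) Let $\phi\in\cP$, $\lambda>0$ and $g=(\lambda-L)\phi$. For each pair in \eqref{pairs},
\begin{equation}\label{res}
\cA D^n\phi=\int_0^\infty e^{-\lambda\tau}\cA S^*(\tau)^{\otimes n}R_\tau D^ng\,d\tau ,
\end{equation}
and the integral converges absolutely in $L^p$.

\noindent(c) The space $\cW_A^{1,p}$ is a subspace of $L^p(H,\mu)$. So are $\cW_Q^{1,p}$ and $\cW_Q^{2,p}$, provided
\begin{equation}\label{dense}
\{e\in H:\ Q^{1/2}e\in\Sigma_\infty(H)\}\quad\text{is dense in }H.
\end{equation}
Condition \eqref{dense} holds if $S(t)Q^{1/2}=Q^{1/2}S_Q(t)$ for a $C_0$-semigroup $(S_Q(t))$ on $H$.
\end{lemma}
\begin{proof}
(a) At a point $x$, the left side is $\sqrt{n!}$ times the $L^2$ norm of the $n$-th chaos component of $g(S(t)x+\cdot)$ under $N(0,Q_t)$; for $t=\infty$ take $g$ itself. By hypercontractivity, the chaos projections map $L^p$ to $L^2$ with bounds depending only on $n$ and $p$, see \cite[Chapter 5]{janson}.

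(b) For $X\in\cD^{(n)}$ the function $e^{-\lambda\tau}|\cA S^*(\tau)^{\otimes n}X|$ is integrable, because $\Psi(\cdot)h$ is square integrable and $S_0^*(\tau)$ is a contraction. Hence $e^{-\lambda\tau}\cA D^nR_\tau\phi$ and its derivative are integrable in $L^p$. By \eqref{comm} this derivative is minus the integrand in \eqref{res}.

(c) For $e$ in the set \eqref{dense}, $\ip{D_Q\phi}{e}$ is the derivative of $\phi$ along a Cameron-Martin vector. The same is true of $\ip{D_A\phi}{e}$ for $e\in\dom(A_0)$. Such derivatives are closable by Gaussian integration by parts, which gives the embeddings. Finally, for $e=t^{-1}\int_0^tS_Q(s)k\,ds$ we have $|\ip{Q^{1/2}e}{h}|\le t^{-1/2}|k|\,|\Sigma_\infty h|$, so $Q^{1/2}e\in\Sigma_\infty(H)$. These vectors $e$ are dense.
\end{proof}

\subsection{Analytic Semigroups}
In this subsection $\kappa<\infty$. Then $(R_t)$ is analytic in $L^p(H,\mu)$, and
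\[
S(t)Q^{1/2}=Q^{1/2}S_Q(t),\qquad\text{that is,}\qquad\Psi(t)=S_Q^*(t)Q^{1/2},
\]
where $(S_Q(t))$ is a bounded analytic $C_0$-semigroup on $H$, see \cite[Section 3.2]{MN09}. In particular $Q$ is injective, since $Qh=0$ implies $\Sigma_\infty h=0$. By the Liapunov equation $\ip{Q_\infty A^*h}{k}+\ip{Q_\infty A^*k}{h}=-\ip{Qh}{k}$, there is an operator $J=-J^*$ with $\|J\|=\kappa$ such that
\begin{equation}\label{B}
-\ip{Q_\infty A^*h}{k}=\ip{BQ^{1/2}h}{Q^{1/2}k},\qquad B=\tfrac12(I+J).
\end{equation}
The generators of $(R_t)$ and $(R_t^*)$ are $-D_Q^*BD_Q$ and $-D_Q^*B^*D_Q$, see again \cite{MN09}.

For a function $F$ of $x\in H$ and of $k$ positive parameters, with values in a Hilbert space $E$, let $\|F\|_{p,k}$ denote its norm in $L^p(H,\mu;L^2(\R_+^k;E))$. We recall three known estimates, none of which needs the Kato property.

\begin{theorem}\label{known}
Let $\kappa<\infty$ and $\phi\in L^p(H,\mu;E)$. Then
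\begin{gather}
C^{-1}\|\phi-\bar\phi\|_p\le\|D_QR_t\phi\|_{p,1}\le C\|\phi\|_p,\label{LPS}\\
\|t^{1/2}LR_t\phi\|_{p,1}\le C\|\phi\|_p,\label{sq}
\end{gather}
and \eqref{LPS} holds also for $R_t^*$. Moreover, for measurable $\sigma:\R_+^k\to\R_+$,
\begin{equation}\label{Rb}
\|R_{\sigma(\cdot)}F(\cdot)\|_{p,k}\le C\|F\|_{p,k}.
\end{equation}
\end{theorem}
Inequality \eqref{LPS} is \cite[Theorem 2.4]{MN09}. Since $(R_t)$ is positive, contractive and analytic, $-L$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$ in $L^p$. This gives \eqref{sq} and the $R$-boundedness \eqref{Rb}, see \cite{KW} and \cite[Chapter 10]{HNVW}. The Hilbert-valued versions follow from the scalar ones by Gaussian randomization.

\begin{lemma}\label{det}
Let $\kappa<\infty$. For $h\in H$ and $0<t\le\sigma$,
\begin{gather}
|\Psi(\sigma)h|\le Ct^{-1/2}|\Sigma_th|,\qquad|\Sigma_{2t}h|\le C|\Sigma_th|,\label{d1}\\
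|\Sigma_\infty(I-S^*(t))h|\le C|\Sigma_th|.\label{d2}
\end{gather}
\end{lemma}
\begin{proof}
We have $|\Psi(\sigma)h|\le C|\Psi(s)h|$ for $s\le\sigma$. Averaging over $s\in(0,t)$ gives the first estimate, and the second follows from the first. The square of the left side of \eqref{d2} is $\int_0^\infty|\Psi(s)h-\Psi(s+t)h|^2ds$. The integral over $(0,2t)$ is at most $4|\Sigma_{3t}h|^2\le C|\Sigma_th|^2$. For $s>2t$, analyticity gives
\[
|\Psi(s+t)h-\Psi(s)h|=|(S_Q^*(s)-S_Q^*(s-t))\Psi(t)h|\le\frac{Ct}{s-t}|\Psi(t)h|.
\]
So the remaining integral is at most $Ct|\Psi(t)h|^2\le C|\Sigma_th|^2$.
\end{proof}

\section{CHARACTERIZATION OF THE MEYER EQUIVALENCE}
Put
\[
N_p(\phi)=\|\phi\|_p+\|D_Q\phi\|_p+\|D_Q^2\phi\|_p+\|D_A\phi\|_p,\qquad
\mathbb A=A^*\otimes I+I\otimes A^* .
\]
For $\lambda\ge0$ consider the condition
\begin{equation}\label{Lyl}
\big|(Q^{1/2})^{\otimes2}X\big|\le c_0\big|\Sigma_\infty^{\otimes2}(\lambda-\mathbb A)X\big|,\qquad X\in\cD^{(2)}.
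\end{equation}
For $\lambda=1$ this is \eqref{Ly}.

\begin{theorem}\label{t1}
Let $1<p<\infty$.

\noindent(a) The estimate $\|L\phi\|_p\le CN_p(\phi)$, $\phi\in\cP$, holds if and only if $\kappa<\infty$. In that case
\begin{equation}\label{chain}
\cW_Q^{2,p}\cap\cW_A^{1,p}\subset\dom_p(L)\subset\cW_Q^{1,p}\cap\cW_A^{1,p}.
\end{equation}
(b) The following conditions are equivalent.

(i) The norm $N_p$ is equivalent on $\cP$ to the graph norm of $L$.

(ii) $\kappa<\infty$ and $\dom_p(L)=\cW_Q^{2,p}\cap\cW_A^{1,p}$.

(iii) $\kappa<\infty$ and \eqref{Ly} holds.

\noindent In particular, (i) and (ii) do not depend on $p$.
\end{theorem}

The proof rests on the following proposition, which reduces the $L^p$ estimates to deterministic ones.

\begin{proposition}\label{trans}
Let $\kappa<\infty$ and $\lambda>0$, let $(\cA,n)$ be one of the pairs \eqref{pairs}, and put
\[
\Theta(t)X=\int_0^te^{-\lambda\tau}\cA S^*(\tau)^{\otimes n}X\,d\tau .
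\]
Assume that
\begin{equation}\label{theta}
|\Theta(t)X|\le c\,|\Sigma_t^{\otimes n}X|,\qquad t>0,\ X\in\cD^{(n)}.
\end{equation}
Then $\|\cA D^n\phi\|_p\le Cc\|(\lambda-L)\phi\|_p$ for $\phi\in\cP$.
\end{proposition}
\begin{proof}
Let $g=(\lambda-L)\phi$. By \eqref{comm}, the function $D_QR_{t_{n+1}}\cdots D_QR_{t_1}g$ equals
\[
(\Psi(s_1)\otimes\dots\otimes\Psi(s_{n+1}))R_{s_{n+1}}D^{n+1}g,\qquad s_j=t_1+\dots+t_j.
\]
Hence $n+1$ applications of \eqref{LPS}, together with \eqref{simplex}, give
\begin{equation}\label{iter}
\big\|(\Sigma_t^{\otimes n}\otimes\Psi(t))R_tD^{n+1}g\big\|_{p,1}\le C\|g\|_p .
\end{equation}
Let $Y\in L^q(H,\mu;H^{\otimes n})$ and let $(\cdot,\cdot)$ denote the duality of $L^p$ and $L^q$. For an $H^{\otimes n}$-valued polynomial $F$ we differentiate $(R_tF,R_t^*Y)$ and obtain
\[
(R_\tau F,Y)=\ip{\bar F}{\bar Y}+2\int_{\tau/2}^\infty(BD_QR_tF,D_QR_t^*Y)\,dt,
\]
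where $B$ acts on the last tensor factor. Apply this to $F=\cA S^*(\tau)^{\otimes n}D^ng$ and insert the result in \eqref{res}. Since $D^ng$ is a finite sum of scalar polynomials times fixed tensors, \eqref{LPS} justifies a change in the order of integration. We find that $(\cA D^n\phi,Y)$ equals
\[
\ip{\Theta(\infty)\overline{D^ng}}{\bar Y}
+2\int_0^\infty\big((\Theta(2t)\otimes B\Psi(t))R_tD^{n+1}g,\;D_QR_t^*Y\big)\,dt .
\]
By \eqref{theta} and \eqref{chaos}, the first term is at most $Cc\|g\|_p\|Y\|_q$ in modulus. In the second term we use $|\Theta(2t)X|\le Cc|\Sigma_t^{\otimes n}X|$, which follows from \eqref{theta} and \eqref{d1}. Then \eqref{iter} and \eqref{LPS} for $R_t^*$ give the same bound.
\end{proof}

\begin{lemma}\label{upper}
Let $\kappa<\infty$. For $\phi\in\cP$,
\begin{equation}\label{first}
\|D_Q\phi\|_p\le C\|(I-L)\phi\|_p,\qquad\|D_A\phi\|_p\le C\|L\phi\|_p .
\end{equation}
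If \eqref{Lyl} holds for some $\lambda>0$, then
\begin{equation}\label{second}
\|D_Q^2\phi\|_p\le C(1+c_0)\|(\lambda-L)\phi\|_p .
\end{equation}
\end{lemma}
\begin{proof}
We check \eqref{theta}. For $\cA=Q^{1/2}$ and $\lambda=1$ it is the Schwarz inequality. For $\cA=\Sigma_\infty A^*$ put $w(\tau)=\Sigma_\infty(S^*(\tau)-I)h$. Then
\[
\Theta(t)h=e^{-\lambda t}w(t)+\lambda\int_0^te^{-\lambda\tau}w(\tau)\,d\tau,
\]
and $|\Theta(t)h|\le C|\Sigma_th|$ by \eqref{d2}. Letting $\lambda\to0$ we complete the proof of \eqref{first}.

Now let $\cA=(Q^{1/2})^{\otimes2}$. For $X\in\cD^{(2)}$ write $X=X_1+X_2+X_3$, where
\[
X_1=(I-S^*(t))^{\otimes2}X,\quad X_2=\big(S^*(t)\otimes(I-S^*(t))\big)X,\quad X_3=(I\otimes S^*(t))X.
\]
By \eqref{d1} and the Schwarz inequality,
\[
|\Theta(t)X_3|\le Ct^{-1/2}\int_0^t|(\Psi(\tau)\otimes\Sigma_t)X|\,d\tau\le C|\Sigma_t^{\otimes2}X|.
\]
In the same way $|\Theta(t)X_2|\le C|(\Sigma_t\otimes\Sigma_t(I-S^*(t)))X|$. This is at most $C|\Sigma_t^{\otimes2}X|$ by \eqref{d2}, since $Q_t\le Q_\infty$. Finally, we apply \eqref{Lyl} to the Riemann sums of $\int_0^te^{-\lambda\tau}S^*(\tau)^{\otimes2}X_1\,d\tau$, which belong to $\cD^{(2)}$. In the limit we get
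\[
|\Theta(t)X_1|\le c_0\big|\Sigma_\infty^{\otimes2}\big(I-e^{-\lambda t}S^*(t)^{\otimes2}\big)X_1\big|
\le2c_0|\Sigma_\infty^{\otimes2}X_1|\le Cc_0|\Sigma_t^{\otimes2}X|,
\]
where the last step is \eqref{d2} in each factor.
\end{proof}

The opposite estimate needs no condition beyond analyticity.

\begin{lemma}\label{lower}
If $\kappa<\infty$, then $\|L\phi\|_p\le C(\|D_Q^2\phi\|_p+\|D_A\phi\|_p)$ for $\phi\in\cP$.
\end{lemma}
\begin{proof}
Put $F(t)=\Psi(t)A^*D\phi$ and $G(t)=\Psi(t)LR_tD\phi$. Then $\|F\|_{p,1}=\|D_A\phi\|_p$ and, by \eqref{comm},
\[
D_QR_tL\phi=R_tF(t)+G(t).
\]
By \eqref{LPS} and \eqref{Rb}, the norm $\|G\|_{p,1}$ is finite and
\[
\|L\phi\|_p\le C\big(\|D_A\phi\|_p+\|G\|_{p,1}\big).
\]
The function $G$ has mean zero, so $\|G\|_{p,1}\le C\|D_QR_sG(t)\|_{p,2}$ by \eqref{LPS}. With $r=s+t$,
\begin{align*}
D_QR_sG(t)&=(\Psi(t)\otimes\Psi(r))R_r(L+I\otimes A^*)D^2\phi\\
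&=(S_Q^*(t)\otimes S_Q^*(r))LR_rD_Q^2\phi+\big(R_{r-t}D_QR_tF(r)\big)^{\top},
\end{align*}
where $\top$ exchanges the two factors. We use the variables $0<t<r$. The norm of the first term is at most $C\|r^{1/2}LR_rD_Q^2\phi\|_{p,1}$, hence at most $C\|D_Q^2\phi\|_p$ by \eqref{sq}. In the second term we remove $R_{r-t}$ by \eqref{Rb} and let $t$ range over $\R_+$. Then \eqref{LPS}, applied to the $L^2(\R_+;H)$-valued function $F$, bounds its norm by $C\|D_A\phi\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(a) If $\kappa<\infty$, the estimate is Lemma \ref{lower}. Conversely, assume the estimate. By Taylor expansion it extends, with another constant, to $\phi=\exp(r\ip{\cdot}{h}+ir\ip{\cdot}{k})$, where $h,k\in\cD$ and $r>0$. As $r\to\infty$,
\[
N_p(\phi)/\|\phi\|_p=r^2\big(|Q^{1/2}h|^2+|Q^{1/2}k|^2\big)+O(r).
\]
On the other hand, $\operatorname{Im}(L\phi/\phi)=r^2\ip{Qh}{k}+r\ip{x}{A^*k}$, and the normalized measure $|\phi|^p\mu$ is $N(prQ_\infty h,Q_\infty)$. By Jensen's inequality,
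\[
\|L\phi\|_p/\|\phi\|_p\ge r^2\big|\ip{Qh}{k}+p\ip{Q_\infty A^*k}{h}\big| .
\]
Hence $|\ip{Q_\infty A^*k}{h}|\le C(|Q^{1/2}h|^2+|Q^{1/2}k|^2)$. Replace $(h,k)$ by $(sh,k/s)$ and minimize over $s>0$. Since $\cD$ is a core for $A^*$, we get $\kappa<\infty$.

The second inclusion in \eqref{chain} follows from \eqref{first}. For the first one, let $\phi_j\to\phi$ in $\cW_Q^{2,p}$ and $\psi_j\to\phi$ in $\cW_A^{1,p}$, with $\phi_j,\psi_j\in\cP$. For $t>0$ both $R_t\phi_j$ and $R_t\psi_j$ converge to $R_t\phi$ in the graph norm of $L$. Since $D_AR_t\psi_j=S_0^*(t)R_tD_A\psi_j$, estimate \eqref{first} yields
\[
\lim_j\|D_AR_t\phi_j\|_p=\lim_j\|D_AR_t\psi_j\|_p\le\|D_A\phi\|_p .
\]
Also $\|D_Q^2R_t\phi_j\|_p\le C\|D_Q^2\phi_j\|_p$. Lemma \ref{lower} now shows that $\sup_{t>0}\|LR_t\phi\|_p<\infty$. By reflexivity, $\phi\in\dom_p(L)$.

(b) By (a) and Lemma \ref{upper}, (iii) implies (ii). By (a), Lemma \ref{upper} and the closed graph theorem, (ii) implies (i). Assume (i). Then $\kappa<\infty$ by (a). For $X\in\cD^{(2)}$ put $\phi_X(x)=\ip{Xx}{x}-\tr(XQ_\infty)$. We have
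\begin{equation}\label{quad}
D^2\phi_X=2X,\qquad L\phi_X=\phi_{\mathbb AX},\qquad\|\phi_X\|_p\asymp_p\|\phi_X\|_2=\sqrt2\,|\Sigma_\infty^{\otimes2}X| .
\end{equation}
So the inequality $\|D_Q^2\phi_X\|_p\le C\|(I-L)\phi_X\|_p$ gives \eqref{Ly}.
\end{proof}

\begin{theorem}\label{t2}
If $\kappa<1$, then \eqref{main} holds for every $p\in(1,\infty)$, and
\[
C^{-1}\|L\phi\|_p\le\|D_Q^2\phi\|_p+\|D_A\phi\|_p\le C\|L\phi\|_p,\qquad\phi\in\dom_p(L).
\]
\end{theorem}
\begin{proof}
We verify \eqref{Lyl} by a Bochner type computation, as is usual for $p=2$ (compare \cite{ACF}). For $X\in\cD^{(2)}$ let
\[
U=(Q^{1/2})^{\otimes2}X,\quad U_1=(\Sigma_\infty A^*\otimes\Sigma_\infty)X,\quad U_2=(\Sigma_\infty\otimes\Sigma_\infty A^*)X .
\]
By \eqref{B} and the antisymmetry of $J$,
\[
|U_1+U_2|^2\ge4\ip{U_1}{U_2}=4\ip{(B\otimes B^*)U}{U}=|U|^2-\ip{(J\otimes J)U}{U}\ge(1-\kappa^2)|U|^2 .
\]
This is \eqref{Lyl} with $\lambda=0$ and $c_0=(1-\kappa^2)^{-1/2}$. Since $S_0^*(t)^{\otimes2}$ is a contraction, $\ip{\Sigma_\infty^{\otimes2}\mathbb AX}{\Sigma_\infty^{\otimes2}X}\le0$. Hence \eqref{Lyl} holds with the same $c_0$ for all $\lambda>0$. Now apply Theorem \ref{t1} and Lemmas \ref{upper} and \ref{lower}, letting $\lambda\to0$ in \eqref{second}.
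\end{proof}

\section{NONANALYTIC CASE}
If $\kappa=\infty$, the norms in \eqref{main} are not equivalent, but the second derivatives may still be controlled by $L$. Case (a) below drops the symmetry from the condition which characterizes symmetric semigroups in \cite{CG}.

\begin{theorem}\label{t3}
Let $1<p<\infty$. In each of the following cases $\dom_p(L)\subset\cW_Q^{2,p}$, and the stated estimate holds for $\phi\in\dom_p(L)$.

\noindent(a) Assume that $S(t)Q^{1/2}=Q^{1/2}S_Q(t)$, where $(S_Q(t))$ is a $C_0$-semigroup with $\|S_Q(t)\|\le e^{\omega t}$, $\omega\ge0$. Then
\[
\|D_Q^2\phi\|_p\le C_p\|(2\omega-L)\phi\|_p .
\]
(b) Assume that $H$ is the orthogonal sum of closed subspaces $H_k$ invariant for $(S(t))$ and $Q$. Assume also that on each $H_k$ the operator $A$ is bounded and annihilated by a nonzero polynomial of degree at most $m$. Then
\[
\|D_Q^2\phi\|_p\le C_{p,m}\|L\phi\|_p .
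\]
The constants depend only on the indicated parameters.
\end{theorem}

Theorem \ref{known} is no longer available, and we replace it by martingale inequalities.

\begin{proposition}\label{mart}
Let $\lambda>0$. Assume that to each $y\in L^q(\R;H^{\otimes2})$ there corresponds a function $\cN y\ge0$ on $\R$ with the following two properties. First, if $-\infty\le a<t$, $X\in H^{\otimes2}$, and $y$ has bounded support and vanishes on $(-\infty,a)$, then
\begin{equation}\label{N1}
\Big|\int_a^te^{-\lambda(t-s)}\ip{\Psi(t-s)^{\otimes2}X}{y(s)}\,ds\Big|\le|\Sigma_{t-a}^{\otimes2}X|\;\cN y(t).
\end{equation}
Second, for measurable families $(y_\xi)$ indexed by a $\sigma$-finite measure space,
\begin{equation}\label{N2}
\Big\|\Big(\int(\cN y_\xi)^2d\xi\Big)^{1/2}\Big\|_{L^q(\R)}\le c\,\Big\|\Big(\int|y_\xi|^2d\xi\Big)^{1/2}\Big\|_{L^q(\R)} .
\end{equation}
Then $\|D_Q^2\phi\|_p\le C_pc\|(\lambda-L)\phi\|_p$ for $\phi\in\cP$.
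\end{proposition}
\begin{proof}
Let $Z_t=\int_{-\infty}^tS(t-s)Q^{1/2}dW_s$ be the stationary solution of \eqref{sde}. For a Hilbert-valued polynomial $F$ with components in $\cP$, It\^o's formula gives
\begin{equation}\label{ito}
R_{t-s}F(Z_s)=\bar F+\int_{-\infty}^sD_QR_{t-a}F(Z_a)\,dW_a,\qquad s\le t.
\end{equation}
We use the Burkholder-Davis-Gundy inequality in the following form. If a Hilbert-valued random variable is written as $\eta=\E\eta+\int\Phi\,dW$, then
\[
\Big\|\Big(\int|\Phi(a)|^2da\Big)^{1/2}\Big\|_{L^p(\Omega)}\le C_p\|\eta\|_{L^p(\Omega)}.
\]

Let $g=(\lambda-L)\phi$. The integrand of $g(Z_t)$ is $\Psi(t-a_1)R_{t-a_1}Dg(Z_{a_1})$. Regard it as a random element of $L^2(da_1;H)$, represent it by \eqref{ito}, and repeat this once more. The third integrand is
\[
(\Psi(t-a_1)\otimes\Psi(t-a_2)\otimes\Psi(t-a))R_{t-a}D^3g(Z_a),\qquad a<a_2<a_1<t .
\]
Let $(e_i)$ be an orthonormal basis of $H$, and let $X_i(t,a)\in H^{\otimes2}$ be the coordinates of $D_QR_{t-a}D^2g(Z_a)$ in the last factor. Three applications of the above inequality and \eqref{simplex} give
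\begin{equation}\label{three}
\E\Big(\int_{-\infty}^t\sum_i|\Sigma_{t-a}^{\otimes2}X_i(t,a)|^2da\Big)^{p/2}\le C_p\|g\|_p^p .
\end{equation}

Fix $T>0$ and an $H^{\otimes2}$-valued polynomial $Y$ with finitely many components, all in $\cP$. Let $y_{a,i}(s)$ be the coordinates of $D_QR_{s-a}Y(Z_a)$ in the last factor if $a<s$ and $0<s<T$, and zero otherwise. By \eqref{ito} and the same inequality,
\begin{equation}\label{one}
\E\int_\R\Big(\int_\R\sum_i|y_{a,i}(s)|^2da\Big)^{q/2}ds\le C_pT\|Y\|_q^q .
\end{equation}
Consider
\[
I_T=\int_0^T\!\!\int_0^te^{-\lambda(t-s)}\,\E\ip{\Psi(t-s)^{\otimes2}R_{t-s}D^2g(Z_s)}{Y(Z_s)}\,ds\,dt .
\]
By stationarity and \eqref{res}, $I_T/T\to\int\ip{D_Q^2\phi}{Y}\,d\mu$ as $T\to\infty$. By \eqref{ito} and the It\^o isometry, for $0<s<t<T$ the expectation in $I_T$ equals
\[
\ip{\Psi(t-s)^{\otimes2}\overline{D^2g}}{\bar Y}+\E\int_{-\infty}^s\sum_i\ip{\Psi(t-s)^{\otimes2}X_i(t,a)}{y_{a,i}(s)}\,da .
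\]
The tensor $X_i(t,a)$ does not depend on $s$. We may therefore integrate in $s$ first and apply \eqref{N1}, with $a=-\infty$ for the first term. This gives
\begin{align*}
|I_T|\le{}&|\Sigma_\infty^{\otimes2}\overline{D^2g}|\int_0^T\cN(1_{(0,T)}\bar Y)(t)\,dt\\
&+\E\int_0^T\!\!\int_{-\infty}^t\sum_i|\Sigma_{t-a}^{\otimes2}X_i(t,a)|\;\cN y_{a,i}(t)\,da\,dt .
\end{align*}
By \eqref{chaos} and \eqref{N2}, the first term is at most $C_pcT\|g\|_p\|Y\|_q$. In the second term use the Schwarz inequality in $(a,i)$ and the H\"older inequality on $(0,T)\times\Omega$. Then \eqref{three}, \eqref{N2} for each sample point, and \eqref{one} give the same bound. Divide by $T$, let $T\to\infty$, and use the density of the functions $Y$ in $L^q$.
\end{proof}

For case (b) we need a property of exponential polynomials. Its proof uses a doubling argument of Tur\'an type.

\begin{lemma}\label{christ}
Under the assumptions of Theorem \ref{t3}(b), for each $k$ and $0<t\le\infty$ there is a bounded nonincreasing function $w_{k,t}$ on $[0,t]\cap\R$ such that
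\[
|\Psi(\sigma)h|^2\le w_{k,t}(\sigma)|\Sigma_th|^2\quad(h\in H_k),\qquad\int_0^tw_{k,t}(\sigma)\,d\sigma\le m4^{m^2}.
\]
\end{lemma}
\begin{proof}
Let $\prod_{j=1}^l(z-z_j)$, $l\le m$, be the minimal polynomial of $A^*$ on $H_k$. If $h\neq0$ is a complex eigenvector for $z_j$, then
\[
0<|\Sigma_\infty h|^2=|Q^{1/2}h|^2\int_0^\infty|e^{sz_j}|^2ds<\infty,
\]
so $\operatorname{Re}z_j<0$. Let $\mathcal E$ be the $l$-dimensional space of solutions of $\prod_j(d/d\sigma-z_j)f=0$. It is translation invariant and contains all coordinates of $\Psi(\cdot)h$, $h\in H_k$. Put
\[
w(\sigma)=\sup\Big\{|f(\sigma)|^2:\ f\in\mathcal E,\ \int_0^t|f|^2\le1\Big\}.
\]
Then $|\Psi(\sigma)h|^2\le w(\sigma)|\Sigma_th|^2$ for $h\in H_k$. Also $w=\sum_j|f_j|^2$ for a basis $(f_j)$ of $\mathcal E$ orthonormal in $L^2(0,t)$, so $w$ is bounded and $\int_0^tw=l$.

Let $t<\infty$ and $\delta=t/m$. Each $f\in\mathcal E$ satisfies the recurrence with characteristic polynomial $\prod_j(z-e^{\delta z_j})$. Thus
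\[
f(\sigma)=\sum_{j=1}^lc_jf(\sigma-j\delta),\qquad\sum_j|c_j|\le2^m-1 .
\]
Hence $\|f\|_{L^2(0,u+\delta)}\le2^m\|f\|_{L^2(0,u)}$ for $u\ge t$, and after $m$ steps
\[
\int_0^{2t}|f|^2\le4^{m^2}\int_0^t|f|^2 .
\]
This is trivially true also for $t=\infty$. Considering the translate $f(\cdot+\sigma'-\sigma)$, we find that $w(\sigma')\le4^{m^2}w(\sigma)$ for $0\le\sigma\le\sigma'\le t$. So we can take $w_{k,t}(\sigma)=\sup_{\sigma\le\sigma'\le t}w(\sigma')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We first construct $\cN$ in each case, with $c$ independent of $\lambda$.

(a) Let $\lambda>2\omega$. By the Sz.-Nagy dilation theorem, $e^{-\lambda\sigma}S_Q(\sigma)^{\otimes2}$, $\sigma\ge0$, is the compression to $H^{\otimes2}$ of a unitary group $U(\sigma)$ on a larger space. Choose $\chi\in C_c^\infty(1,2)$ with $\int\chi(u)\,du=0$ and $\int\chi(u)\,du/u=2$. Put $\chi_\rho=\rho^{-1}\chi(\cdot/\rho)$, $\tilde y(s)=U(-s)y(s)$, and
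\[
\cN y(t)=\Big(\int_0^\infty|\chi_\rho*\tilde y(t)|^2\frac{d\rho}\rho\Big)^{1/2}.
\]
Since $|\tilde y|=|y|$, estimate \eqref{N2} is the classical Littlewood-Paley inequality for Hilbert-valued functions, and $c$ depends only on $q$. For each $\tau>0$ we have
\[
\int_0^\infty\!\!\int_{\rho/2}^\rho\rho^{-1}\chi_\rho(\tau)\,d\rho'\,d\rho=1,
\]
and only $\rho'<\rho<\tau$ contribute. For such $\rho$ and $\rho'$,
\[
\Psi(\tau)^{\otimes2}=S_Q^*(\tau-\rho)^{\otimes2}\big(I\otimes S_Q^*(\rho-\rho')\big)\big(\Psi(\rho)\otimes\Psi(\rho')\big).
\]
Hence, with $\tau=t-s$, the integral in \eqref{N1} equals
\[
\int_0^{t-a}\!\!\int_{\rho/2}^\rho\rho^{-1}\big\langle(\Psi(\rho)\otimes\Psi(\rho'))X,\ e^{-\lambda\rho}(I\otimes S_Q(\rho-\rho'))v(\rho)\big\rangle\,d\rho'\,d\rho,
\]
where
\[
v(\rho)=\int_\rho^{2\rho}\chi_\rho(\tau)e^{-\lambda(\tau-\rho)}S_Q(\tau-\rho)^{\otimes2}y(t-\tau)\,d\tau .
\]
The vector $v(\rho)$ is the projection of $U(t-\rho)(\chi_\rho*\tilde y)(t)$, and $e^{-\lambda\rho}S_Q(\rho-\rho')$ is a contraction. So \eqref{N1} follows from the Schwarz inequality.

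(b) Let $X_{kl}$ and $y_{kl}$ be the components of $X$ and $y$ in $H_k\otimes H_l$, and let $\mathcal M$ be the uncentered Hardy-Littlewood maximal operator on $\R$. Each $H_k$ is invariant for $\Psi(\sigma)$ and $\Sigma_t$. By Lemma \ref{christ}, the left side of \eqref{N1} is at most
\[
\sum_{k,l}|\Sigma_{t-a}^{\otimes2}X_{kl}|\int_0^{t-a}\tfrac12\big(w_{k,t-a}(\sigma)+w_{l,t-a}(\sigma)\big)|y_{kl}(t-\sigma)|\,d\sigma .
\]
The kernels are nonincreasing, so the last integral is at most $m4^{m^2}\mathcal M|y_{kl}|(t)$. Thus \eqref{N1} holds for every $\lambda>0$ with
\[
\cN y=m4^{m^2}\Big(\sum_{k,l}(\mathcal M|y_{kl}|)^2\Big)^{1/2},
\]
and \eqref{N2} is the Fefferman-Stein inequality \cite{FS}.

Proposition \ref{mart}, with $\lambda\to2\omega$ in (a) and $\lambda\to0$ in (b), now gives both estimates on $\cP$. Condition \eqref{dense} holds in case (a) by Lemma \ref{basic}. In case (b) it holds because $|Q^{1/2}h|^2\le w_{k,\infty}(0)|\Sigma_\infty h|^2$ on $H_k$. Finally, in both cases
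\[
|\Psi(t)h|\le Ce^{\omega t}t^{-1/2}|\Sigma_th|,
\]
with $\omega=0$ in case (b). By \eqref{chaos} and \eqref{res}, $\|D_Q\phi\|_p\le C\|(\omega+1-L)\phi\|_p$. Since $\cP$ is a core, the theorem follows.
\end{proof}

\begin{corollary}\label{fin}
Let $H=\R^d$, with $Q$ possibly singular. For every $p\in(1,\infty)$,
\[
\dom_p(L)=\big\{\phi\in\cW_Q^{2,p}:\ \ip{Ax}{D\phi}\in L^p(\R^d,\mu)\big\},
\]
where $\ip{Ax}{D\phi}$ is taken in the sense of distributions. On this space
\[
\|D_Q^2\phi\|_p+\|\ip{Ax}{D\phi}\|_p\le C_{p,d}\|L\phi\|_p ,
\]
with a constant independent of $A$ and $Q$.
\end{corollary}
\begin{proof}
Theorem \ref{t3}(b) applies with one block and $m=d$. Since $|\tr(QD^2\phi)|\le\sqrt d\,|D_Q^2\phi|$, this gives the estimate and the inclusion ``$\subset$''. Conversely, let $\phi$ belong to the right side and put $f=\frac12\tr(QD^2\phi)+\ip{Ax}{D\phi}$. Then $f\in L^p$, and $\int\phi L^*\psi\,d\mu=\int f\psi\,d\mu$ for $\psi\in C_c^\infty(\R^d)$. The adjoint $L^*$ is the Ornstein-Uhlenbeck operator with coefficients $Q_\infty A^*Q_\infty^{-1}$ and $Q$. Polynomials form a core for it in $L^q$, and by truncation so does $C_c^\infty(\R^d)$. Hence $\phi\in\dom_p(L)$.
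\end{proof}

\section{WEAK TYPE ESTIMATES}
The argument in this section is not new. It is the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}, applied to the classical Ornstein-Uhlenbeck operator in \cite{CCLZ}. We use it in the general form given in \cite[Section 3.2]{BHV}. Our contribution is the $L^2$ estimate which it requires.

\begin{corollary}
Under the equivalent conditions of Theorem \ref{t1}(b), and in both cases of Theorem \ref{t3},
\[
\mu\big(|D_Q^2\phi|>r\big)\le\frac Cr\|(I-L)\phi\|_1,\qquad\phi\in\cP,\ r>0.
\]
The same estimate holds for $D_A\phi$ whenever $\kappa<\infty$.
\end{corollary}
\begin{proof}
Let $f=(I-L)\phi$. By the theorem of Br\'ezis and Strauss \cite[Theorem 1]{BS}, applied to $I-L$ and the graph $r\operatorname{sign}$, we can write $f=(I-L)u+b$ with $u\in\dom_1(L)$, where
\[
|b|\le r,\qquad|b|=r\ \text{ on }\{u\ne0\},\qquad\|b\|_1\le\|f\|_1 .
\]
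Then $u=(I-L)^{-1}(f-b)$ belongs to $\dom_2(L)\subset\cW_Q^{2,2}$. A Sobolev derivative along a Cameron-Martin vector vanishes almost everywhere on the zero set of the function, as is seen by restricting to lines. By \eqref{dense}, it follows that $D_Qu$, and then $D_Q^2u$, vanish almost everywhere on $\{u=0\}$. On this set $D_Q^2\phi=D_Q^2(I-L)^{-1}b$. Therefore
\[
\mu\big(|D_Q^2\phi|>r\big)\le\mu(u\ne0)+Cr^{-2}\|b\|_2^2\le(1+C)r^{-1}\|f\|_1 .
\]
The proof for $D_A$ is the same, with \eqref{first} as the $L^2$ estimate.
\end{proof}

\section{EXAMPLES}
\subsection{Example 1}
We show that the threshold in Theorem \ref{t2} cannot be improved. As in McIntosh's counterexample to Kato's problem \cite{Mc72}, we combine a lacunary diagonal matrix with a Toeplitz matrix.

Fix $0<\beta\le\frac12$. On $\R^n$ let $N$ be the shift, $Ne_j=e_{j+1}$ for $j<n$ and $Ne_n=0$. Put
\[
T=(I-N)^\beta,\quad\Lambda=s\operatorname{diag}(2,2^2,\dots,2^n),\quad G=\Lambda T\Lambda,\quad X=\Lambda^{-1}T^{-1}(T^*)^{-1}\Lambda^{-1},
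\]
where $s>0$. Then $T^{-1}=\sum_kc_kN^k$, with $c_k>0$ and $c_k\sim k^{\beta-1}/\Gamma(\beta)$. For $z\in\mathbb C^n$,
\[
\ip{Tz}{z}=\frac1{2\pi}\int_0^{2\pi}(1-e^{i\theta})^\beta\Big|\sum_jz_je^{ij\theta}\Big|^2d\theta .
\]
Hence $G+G^*$ is positive definite, and the numerical range of $G$ lies in the sector $|\arg\zeta|\le\beta\pi/2$. We choose $s$ so large that $G+G^*\ge2I$ and $\|X\|\le1$. Since
\[
GX=\Lambda(I-N^*)^{-\beta}\Lambda^{-1}=(I-N^*/2)^{-\beta},
\]
we have
\begin{equation}\label{e1}
\|GX+XG^*\|\le4 .
\end{equation}
Let $V=(G+G^*)^{1/2}$ and $Y=V\Lambda^{-1}T^{-1}$. Then
\begin{equation}\label{e2}
VXV=YY^*\quad\text{is unitarily equivalent to}\quad Y^*Y=T^{-1}+(T^*)^{-1}.
\end{equation}

We now mark these matrices with the index $n$, and on $H=\bigoplus_{n\ge1}\R^n$ we put
\[
A=-\bigoplus_nG_n^*,\qquad Q=\bigoplus_n\epsilon_nV_n^2 .
\]
Here $\epsilon_n>0$ are so small that $\sum_n\epsilon_n\tr V_n^2<\infty$. Then $\|S(t)\|\le e^{-t}$ and $Q_\infty=\bigoplus_n\epsilon_nI$, so Hypothesis \ref{H} holds. The sector condition at $z=h+ik$ reads
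\[
|\ip{G_nh}{k}-\ip{G_nk}{h}|\le\tfrac12\tan(\beta\pi/2)\big(|V_nh|^2+|V_nk|^2\big).
\]
After rescaling $h$ and $k$ and summing over $n$, it gives $\kappa\le\tan(\beta\pi/2)$.

\begin{proposition}\label{ex1}
For $\beta=\frac12$ we have $\kappa=1$, and $\dom_p(L)\not\subset\cW_Q^{2,p}$ for every $p\in(1,\infty)$.
\end{proposition}
\begin{proof}
By \eqref{e1}, $|\Sigma_\infty^{\otimes2}(I-\mathbb A)X_n|\le5\epsilon_n\sqrt n$. By \eqref{e2}, for some $c>0$,
\[
|(Q^{1/2})^{\otimes2}X_n|^2\ge2\epsilon_n^2\sum_{k=1}^{n-1}(n-k)c_k^2\ge c\,\epsilon_n^2\,n\log n .
\]
So \eqref{Ly} fails. By Theorem \ref{t1} and \eqref{chain}, the inclusion fails too. Finally, $\kappa\le1$, and Theorem \ref{t2} excludes $\kappa<1$.
\end{proof}

In this example $(S_Q(t))$ is bounded and analytic, so these properties cannot replace quasi-contractivity in Theorem \ref{t3}(a). By \eqref{quad}, the single blocks show that the constants in Theorem \ref{t3}(b) and Corollary \ref{fin} must grow at least like $\sqrt{\log m}$ and $\sqrt{\log d}$.

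\subsection{Example 2}
The same construction with $\beta<\frac12$ gives operators covered by Theorem \ref{t2} but not by \cite{MN09}. For them the second order Meyer inequalities are true and the first order ones are false.

\begin{proposition}
For $0<\beta<\frac12$ and every $p\in(1,\infty)$, identity \eqref{main} holds, but $\dom_p((I-L)^{1/2})\not\subset\cW_Q^{1,p}$.
\end{proposition}
\begin{proof}
The first claim follows from $\kappa\le\tan(\beta\pi/2)<1$. Suppose that the inclusion holds, and put $K_n=I+G_n$. The closed graph theorem and testing on linear functions give $\sup_n\|V_nK_n^{-1/2}\|<\infty$. We have
\[
X_n=\int_0^\infty e^{-tK_n}(K_nX_n+X_nK_n^*)e^{-tK_n^*}dt,
\]
and the bracket has norm at most $6$ by \eqref{e1}. The operator $\bigoplus_nK_n^*$ is maximal accretive, with numerical range in a sector of half-angle at most $\pi/4$. So it satisfies McIntosh's quadratic estimate \cite{Mc86}, which means that
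\[
\int_0^\infty|(K_n^*)^{1/2}e^{-tK_n^*}k|^2dt\le C|k|^2
\]
uniformly in $n$. Taking $k=(K_n^*)^{-1/2}V_nh$ we obtain
\[
\ip{V_nX_nV_nh}{h}\le6\int_0^\infty|e^{-tK_n^*}V_nh|^2dt\le C|h|^2 .
\]
However, testing \eqref{e2} on the vector $(1,\dots,1)$ gives
\[
\|V_nX_nV_n\|\ge\frac2n\sum_{k=0}^{n-1}(n-k)c_k\longrightarrow\infty,
\]
a contradiction.
\end{proof}

\subsection{Example 3}
Consider a damped stochastic wave equation whose stiffness, damping and noise are diagonal in a common basis. In energy coordinates $H=\bigoplus_k\R^2$, and the blocks of $A$ and $Q$ are
\[
\begin{pmatrix}0&\alpha_k\\-\alpha_k&-\gamma_k\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&0\\0&q_k\end{pmatrix},
\qquad\alpha_k,\gamma_k,q_k>0 .
\]
The blocks of $Q_\infty$ are $(q_k/2\gamma_k)I$. So $Q$ is bounded and Hypothesis \ref{H} holds if $\sup_kq_k<\infty$ and $\sum_kq_k/\gamma_k<\infty$. Since $Q$ is not injective, $(R_t)$ is not analytic, and $Q^{1/2}(H)$ is not invariant for $(S(t))$. Nevertheless Theorem \ref{t3}(b) applies with $m=2$, and
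\[
\|D_Q^2\phi\|_p\le C_p\|L\phi\|_p,\qquad1<p<\infty,
\]
with a constant independent of the sequences $(\alpha_k)$, $(\gamma_k)$ and $(q_k)$.

\end{document}
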